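# Scoped MSO, Guessing, and the Independence Property: A Dichotomy over Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piórkowski showed that Scoped MSO is as expressive as nondeterministic register automata with guessing, provided that the data domain admits elimination of strong guessing. This hypothesis was known for equality and for dense order. We study exactly when the equivalence holds. Over every domain, Scoped MSO defines precisely the languages of weakly guessing automata, so the hypothesis is necessary. For homogeneous domains with relations of arity at most two, and more generally for rosy homogeneous domains, we prove a dichotomy: the logic captures register automata if and only if the domain does not have the independence property. For homogeneous domains of any arity, guessing can be removed altogether if and only if the domain is distal.

## 1 Introduction

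Over a finite alphabet, finite automata and monadic second-order logic (MSO) define the same languages, with no side condition. In a *data word*, each letter also carries an *atom*, an element of an infinite relational structure $\mathbb A$. A correspondence between automata and logic may then hold for one structure and fail for another. We study this boundary for register automata and Scoped MSO.

**Guessing in Register Automata.** Register automata were introduced by Kaminski and Francez [8] and generalised to other atoms by Bojańczyk, Klin and Lasota [4]. An automaton with *guessing* [9] may store an atom that it has not read. The guess is *weak* if the atom appears in the input before it is forgotten, and *strong* otherwise. Allowing no guesses, weak guesses, or all guesses gives three classes of languages,
$$\mathrm{NRA}^{\mathrm n}\subseteq\mathrm{NRA}^{\mathrm w}\subseteq\mathrm{NRA}^{\mathrm g}.$$

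**Scoped MSO and Its Hypothesis.** Piórkowski [13] defined Scoped MSO, written $\mathrm{MSO_S}$, and proved $\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}$ for atoms with *elimination of strong guessing*, meaning $\mathrm{NRA}^{\mathrm w}=\mathrm{NRA}^{\mathrm g}$. To our knowledge, this hypothesis was known for two structures: equality atoms [3, Exercise 7], and $(\mathbb Q,<)$, for which [13] sketches a proof. It quantifies over all automata, so it does not say how to recognise the structures to which the theorem applies.

**Model Theory of Atoms.** Our criteria come from model theory. A structure is *NIP* if it lacks the independence property, that is, if its definable families have finite VC-dimension. *Distal* structures [14] are the order-like NIP structures, and Chernikov and Simon [6] showed that their types can be compressed to boundedly many parameters. Simon [17] studied compression modulo a generic part in arbitrary NIP theories. Simon [15] and Onshuus and Simon [12] developed a structure theory for *rosy* homogeneous NIP structures, extending [5]. Every homogeneous structure with relations of arity at most two is rosy.

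**Contributions.**

1. **Arbitrary atoms.** We identify the expressive power of the logic, with no hypothesis.

   ▶ $\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm w}$. If a quantifier-free formula has the independence property, then $\mathrm{MSO_S}\subsetneq\mathrm{NRA}^{\mathrm g}$.

2. **A dichotomy.** We replace elimination of strong guessing by a standard property of the structure.

   ▶ For rosy homogeneous atoms, $\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}$ if and only if the atoms are NIP.

3. **Removing all guesses.** We classify the homogeneous atoms over which guessing is useless.

   ▶ $\mathrm{NRA}^{\mathrm n}=\mathrm{NRA}^{\mathrm g}$ if and only if the atoms are distal.

**Implications and Outlook.** The dichotomy decides the equivalence for all homogeneous graphs, digraphs, partial orders and permutations, and establishes it for all stable homogeneous atoms. Over $(\mathbb Q,<)$, the third result removes all guesses, where [13] removes the strong ones. We do not settle the case of homogeneous NIP atoms that are neither rosy nor distal (Section 5.3).

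## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and often confuse a tuple with the set of its entries.

**Atoms and data words.** *Atoms* are a countably infinite relational structure $\mathbb A$ with a finite signature that includes equality. Throughout, $r\ge2$ is the largest arity in the signature. A *data word* is a finite sequence $(\sigma_1,a_1)\cdots(\sigma_n,a_n)$ over $\Sigma\times\mathbb A$, with $\Sigma$ finite. Equalities between classes of languages are meant for every $\Sigma$, and strict inclusions for some $\Sigma$.

### 2.1 Register automata

An automaton with $k$ registers has finitely many states, some initial and some accepting. A *valuation* is a tuple in $(\mathbb A\cup\{\mathrm{nil}\})^k$. There are finitely many rules $(q,\sigma,\Phi,q')$, where $\Phi$ is a quantifier-free formula, possibly with tests for nil. Such a rule allows the step $(q,x)\xrightarrow{\sigma,a}(q',x')$ whenever $\Phi(x,a,x')$ holds. A run has valuations $x_0,\dots,x_n$, where $x_0$ is all nil.

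**Variants of guessing.** A *live interval* of an atom $\xi$ is a maximal interval of times $t$ at which $\xi$ occurs in $x_t$. A run is *weak* if every live interval of every atom $\xi$ contains a time $t$ with $a_t=\xi$. An automaton is *weakly guessing* if all its accepting runs are weak. It is *without guessing* if, in every step, each atom of $x'$ occurs in $x$ or equals $a$.

### 2.2 Scoped MSO

We recall the logic of [13]. It extends MSO over words, with connectives $\wedge,\vee,\neg$ and existential quantifiers, by two constructs.

- A *data formula* $R(z_1,\dots,z_h)$ tests the relation $R$ of $\mathbb A$ on the atoms at positions $z_1,\dots,z_h$.
- The *segment modality* $\mathsf S_X\varphi$ cuts the current scope just before each position of $X$, and requires $\varphi$ to hold in every piece.

The *scope* is an interval of positions, initially the whole word, and quantifiers range over the current scope. A first-order variable is *top-level* if its quantifier is not under a negation, and *nested* otherwise. Each data formula may contain at most one nested variable. The *depth* of a formula is the nesting depth of $\mathsf S$.

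### 2.3 Classes of atoms

**Homogeneous atoms.** Atoms are *homogeneous* if every isomorphism between finite substructures extends to an automorphism. Write $x\equiv_Bx'$ if some automorphism fixes $B$ pointwise and maps $x$ to $x'$. Over homogeneous atoms, there are finitely many orbits of tuples of each length, and every automorphism-invariant relation has a quantifier-free definition. Moreover, for finite nonempty $D$,
$$x\equiv_Dx'\iff x\equiv_bx'\text{ for all }b\in D^r.\tag{1}$$

**NIP atoms.** A formula $\varphi(x;y)$ has the *independence property* if, for every $N$, there are tuples $b_1,\dots,b_N$ such that every $S\subseteq[N]$ equals $\{i:\varphi(x;b_i)\}$ for some $x$. Atoms are *NIP* if no formula has this property.

**Distal atoms.** Homogeneous atoms are *distal* if, for every $k$, there is $m$ with the following property. For every $x\in\mathbb A^k$ and finite $D$, some $B\subseteq D$ with $|B|\le m$ satisfies
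$$x'\equiv_Bx\implies x'\equiv_Dx\qquad\text{for all }x'.$$
This agrees with the usual definition by [6, Theorem 21]. For example, in $(\mathbb Q,<)$ one takes the nearest neighbours in $D$ of each entry of $x$.

**Rosy atoms.** Rosiness [11] says that thorn-independence is well behaved. Stable structures are rosy [11], and so are homogeneous atoms with $r=2$ [15, Lemma 7.1]. The consequences that we use are stated in Appendix B.2.

## 3 New characterisations of Scoped MSO

### 3.1 Arbitrary atoms

**Theorem 1.** *For all atoms, $\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm w}$. Every sentence is equivalent to one of depth at most $r-1$.*

Thus the hypothesis of [13] is necessary as well as sufficient. The inclusions $\mathrm{NRA}^{\mathrm w}\subseteq\mathrm{MSO_S}\subseteq\mathrm{NRA}^{\mathrm g}$ are due to [13]. The depth of the translation given there grows with the number of registers.

**Theorem 2.** *If a quantifier-free formula has the independence property in $\mathbb A$, then $\mathrm{MSO_S}\subsetneq\mathrm{NRA}^{\mathrm g}$.*

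For instance, over the random graph with $\Sigma=\{+,-\}$, the language "no atom occurs with both labels" is in $\mathrm{NRA}^{\mathrm g}$ but is not definable.

### 3.2 Homogeneous atoms

**Theorem 3 (Dichotomy).** *Let $\mathbb A$ be homogeneous and rosy, for example homogeneous with relations of arity at most two. Then*
$$\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}\iff\mathbb A\text{ is NIP}.$$

**Theorem 4.** *For homogeneous atoms, the following are equivalent:*

1. *$\mathbb A$ is distal;*
2. *$\mathrm{NRA}^{\mathrm n}=\mathrm{NRA}^{\mathrm g}$;*
3. *$\mathrm{NRA}^{\mathrm n}=\mathrm{NRA}^{\mathrm w}$.*

*In particular, $\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}$ over distal homogeneous atoms.*

Together, these theorems divide the rosy homogeneous atoms into three classes.

| Atoms | Expressive power | Example |
|---|---|---|
| distal | $\mathrm{NRA}^{\mathrm n}=\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}$ | $(\mathbb Q,<)$ |
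| NIP, not distal | $\mathrm{NRA}^{\mathrm n}\subsetneq\mathrm{MSO_S}=\mathrm{NRA}^{\mathrm g}$ | $(\mathbb N,=)$ |
| not NIP | $\mathrm{NRA}^{\mathrm n}\subsetneq\mathrm{MSO_S}\subsetneq\mathrm{NRA}^{\mathrm g}$ | random graph |

## 4 Proofs of main theorems

This section describes the ideas. Complete proofs are in Appendices A–C.

### 4.1 Logic vs. weak guessing

We compare both formalisms with a third description. The word is partitioned into intervals in boundedly many ways, each interval remembers an atom occurring inside it, and a regular condition constrains the local types. A formula yields such partitions because each top-level variable is chosen inside its scope.

Conversely, a test of arity $h$ involves $h$ intervals through a common position. We fix the atom of an interval that is maximal under inclusion, and recurse. Maximality ensures that at most $2h$ of the required scopes overlap.

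### 4.2 Weak vs. strong guessing

**Lower bound.** A weak run on a word with $N$ atoms has only polynomially many configurations available. With the independence property, one strong guess can encode any of $2^N$ subsets.

**Upper bound.** Instead of a valuation $x_t$, the new automaton stores a bounded set $B_t$ of input atoms and the type of $x_t$ over $B_t$. It maintains that every sufficiently generic tuple of this type is reachable.

The difficulty is that each atom of $B_t$ must be kept continuously between time $t$ and one of its occurrences. We build the sets in two sweeps. A right-to-left sweep selects the future atoms on which $x_t$ depends. A left-to-right sweep adds past atoms that determine its type. The structure theory of [12] is used to show that the second sweep creates no new dependence on the future.

## 5 Extensions and special cases

### 5.1 Infinite words

Section 5.1 of [13] claims that logic and automata are equivalent on infinite words over all atoms. This fails already for $(\mathbb N,=)$. A Büchi register automaton recognises the language "some atom never occurs" by guessing that atom. The sequence $1,2,3,\dots$ is in this language and $0,1,2,\dots$ is not. Their word structures are isomorphic, so no sentence distinguishes them.

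### 5.2 Atoms that are not homogeneous

Homogeneity cannot be dropped from Theorem 3. The structure $\mathbb Q$ with the relation $x+y=z$ is stable, hence NIP and rosy. An automaton recognises the words whose atoms sum to zero by guessing the partial sums.

For $S\subseteq[N]$, let $u_S$ list the numbers $2^i$ and let $v_S$ list the numbers $-2^i$, for $i\in S$. Then $u_Sv_T$ is accepted exactly when $S=T$. By Lemma 19 and Theorem 1, the language is not definable.

### 5.3 The remaining homogeneous atoms

Theorem 2 makes NIP necessary for all homogeneous atoms. We prove it sufficient for rosy atoms and for distal atoms, but not in general. Any counterexample must have a relation of arity at least three, and must admit no independence relation as in Definition 8. We conjecture that there is none.

## A Logic–automata equivalence

Theorem 1 follows from Lemmas 5–7. Each formalism can add or remove the empty word, so we consider only nonempty words. We use two standard facts: MSO defines exactly the regular languages, and a finite family of intervals covering no point more than $c$ times splits into $c$ families of disjoint intervals.

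**Decorations.** Let $V$ be a finite set of *tracks*. A *decoration* of a data word of length $n$ gives, for each $i\in V$, a partition of $[n]$ into intervals, called *$i$-blocks*, and one *mark* in each block. Let $v_i(t)$ be the atom at the mark of the $i$-block containing $t$.

The *profile* of a decorated word is a word over a finite alphabet. Its $t$-th letter records:

- the label $\sigma_t$;
- the tracks for which $t$ begins a block, and those for which $t$ is a mark;
- the quantifier-free type of $(a_t,(v_i(t))_{i\in V})$.

A language is *anchored* if, for some $V$ and some regular language $P$, it consists of the words having a decoration with profile in $P$.

**Lemma 5.** *The anchored languages are exactly those in $\mathrm{NRA}^{\mathrm w}$.*

*Proof.* For an anchored language, an automaton guesses the profile and checks that it lies in $P$. After step $t$, register $i$ holds $v_i(t)$. The rules check the recorded types, keep the register constant within a block, and require it to equal the input at the mark. Each stored atom is read within its block, so every accepting run is weak.

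Conversely, take a weakly guessing automaton with $k$ registers, and use $2k$ tracks. A finite automaton for $P$ guesses a path of rules from an initial to an accepting state, matching the labels. For each $t$, it also guesses a partial map $\lambda_t$ from registers to tracks, with $\lambda_0$ empty. Register $j$ is meant to hold $v_{\lambda_t(j)}(t)$ at time $t$, or nil if $\lambda_t(j)$ is undefined. The finite automaton checks that $t+1$ does not begin a $\lambda_t(j)$-block. It can then evaluate each constraint from the recorded type. Every accepted profile therefore yields an accepting run.

Given an accepting run, extend each live interval $[s,t]$ to $[s,\min(t+1,n)]$, and mark in it an occurrence of its atom. No position lies in more than $2k$ of these intervals. Distribute them over the tracks so that each track gets disjoint intervals, and fill the gaps with singletons. The resulting profile is in $P$. ∎

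### A.1 From formulas to automata

The next proof adapts the witness tracks of [13, Appendix B.1].

**Lemma 6.** *Every language in $\mathrm{MSO_S}$ is anchored.*

*Proof.* Rename the bound variables of the sentence $\varphi$ apart, and let $V$ be its top-level first-order variables. We translate each subformula $\psi$ into an MSO formula $\psi^*(I)$ over profiles, where the set variable $I$ represents the scope.

- Connectives and atomic formulas other than data formulas keep their meaning. Set quantifiers and quantifiers of nested variables are relativised to $I$.
- $(\mathsf S_X\psi)^*(I)$ says that $\psi^*(I')$ holds for every piece $I'$ of $I$ cut at $X$.
- For $z\in V$, $(\exists z\,\psi)^*(I)$ says that $I$ is a $z$-block and $\psi^*(I)$ holds with $z$ at its mark.
- A data formula is read from the type recorded at a position $p$. Here $p$ is its nested variable if it has one, and $\min I$ otherwise. The nested variable is read as $a_p$, and each $z\in V$ as $v_z(p)$.

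Call an assignment *coherent* if every assigned $z\in V$ is the mark of a $z$-block that contains $I$ and all assigned nested variables. The clauses preserve coherence, because no top-level quantifier lies below the quantifier of a nested variable. Under a coherent assignment, data formulas are translated correctly. By induction, $\psi^*$ is equivalent to $\psi$ when $\psi$ binds no variable of $V$, which covers all negated subformulas. A second induction shows that $\psi^*$ implies $\psi$ in general.

Conversely, suppose that $\psi$ holds in scope $I$. We partition $I$ into marked blocks, for each variable of $V$ bound in $\psi$, so that $\psi^*(I)$ holds in every coherent extension of these choices. We proceed by induction.

- For $\exists z$, make $I$ a single $z$-block marked at a witness. For $\exists X$, use the choices for a witness.
- For a conjunction, combine the choices, which concern disjoint sets of tracks.
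- For a disjunction, use a true disjunct and decorate the other tracks arbitrarily.
- For $\mathsf S_X$, concatenate the choices made on the pieces.

Thus $\varphi^*$, with $I$ the set of all positions, defines a suitable $P$. ∎

### A.2 From automata to formulas

**Lemma 7.** *Every anchored language is defined by a sentence of depth at most $r-1$.*

*Proof.* Add a track with singleton blocks to represent the input atoms. The sentence existentially quantifies sets encoding a decoration and a candidate profile. Plain MSO checks that the candidate lies in $P$ and is correct except possibly for its types.

It remains to verify finitely many conditions of the form
$$\lambda(v_1(t),\dots,v_h(t))\quad\text{for all }t\in T.$$
Here $\lambda$ is a literal, $h\le r$, the tracks are renamed $1,\dots,h$ and may coincide, and $T$ is the set of positions at which the candidate asserts the literal.

Let $\mathrm{own}_i(t,z)$ say that $z$ is the mark of the $i$-block of $t$. This formula only needs to inspect positions between $t$ and $z$, so it is correct in any scope containing both. For $F\subsetneq[h]$, we define a formula $\mathrm{Check}_F(T)$ with free position variables $(z_j)_{j\in F}$.

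If $[h]\setminus F=\{i\}$, the formula is
$$\forall t\,\big(T(t)\to\exists z_i\,(\mathrm{own}_i(t,z_i)\wedge\lambda(z_1,\dots,z_h))\big).$$
Otherwise it guesses sets $T_{i,c}$, for $i\notin F$ and $c\in[2h]$, whose union is the part of $T$ in the scope. For each $i$ and $c$, it asserts
$$\exists X\ \mathsf S_X\Big(\neg\exists t\,T_{i,c}(t)\ \vee\ \exists z_i\,\big(\forall t\,(T_{i,c}(t)\to\mathrm{own}_i(t,z_i))\wedge\mathrm{Check}_{F\cup\{i\}}(T_{i,c})\big)\Big).$$
In each data formula, only the last quantified $z_i$ is nested. So $\mathrm{Check}_\emptyset(T)$ is well formed and has depth $h-1$.

Fix a scope $I$. Assume that, for each $j\in F$, the position $z_j$ is the mark of the $j$-block of every $t\in T\cap I$.

**Soundness.** If $\mathrm{Check}_F(T)$ holds, then the literal holds at every $t\in T\cap I$. This follows directly by induction on $h-|F|$.

**Completeness.** Call an $i$-block *open* if $i\notin F$. Suppose that the literal holds at every $t\in T\cap I$, and that all open blocks through these positions lie in $I$. We show by induction that $\mathrm{Check}_F(T)$ holds. The base case is immediate.

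Assign each $t\in T\cap I$ to an open block that is maximal under inclusion among the open blocks through $t$. For a block $\beta$ to which some position is assigned, let $U_\beta$ be the union of all open blocks through positions assigned to $\beta$. This is an interval with $\beta\subseteq U_\beta\subseteq I$.

Fix a track $i$, and suppose that $p\in U_\beta$ for an $i$-block $\beta$. Then $p$ lies in an open block $\gamma$ through a position assigned to $\beta$. The block $\beta$ meets $\gamma$ and is not properly contained in it, so $\beta$ contains an endpoint of $\gamma$. The blocks through $p$ have at most $2h$ endpoints in total. Hence $p$ lies in $U_\beta$ for at most $2h$ different $i$-blocks $\beta$.

Colour these intervals with $2h$ colours so that intervals of the same colour are disjoint. Let $T_{i,c}$ consist of the positions assigned to $i$-blocks of colour $c$, and let $X$ cut out the corresponding intervals $U_\beta$. In the piece $U_\beta$, take $z_i$ to be the mark of $\beta$ and apply the induction hypothesis. The other pieces do not meet $T_{i,c}$.

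For $F=\emptyset$ and $I=[n]$ the assumptions on marks and blocks hold trivially, so $\mathrm{Check}_\emptyset(T)$ expresses the required condition. ∎

## B Elimination of strong guessing

Throughout this appendix, $\mathbb A$ is homogeneous. Automorphisms fix nil, and nil entries are ignored in statements about independence.

**Definition 8.** An *admissible independence relation* is an automorphism-invariant relation $x\perp_BD$, between a tuple $x$ and finite sets $B\subseteq D$, with the following properties.

- **(I1)** For $B\subseteq C\subseteq D$, we have $x\perp_BD$ if and only if $x\perp_BC$ and $x\perp_CD$.
- **(I2)** The empty tuple is always independent. If $y\perp_BD$, then for every $x$ there is $x'\equiv_{By}x$ with $x'\perp_BD$.
- **(I3)** For every $k$ there is $m$ such that every tuple $x$ of length at most $k$ has a *base* of size at most $m$ in every finite set $D$. A base is a set $B\subseteq D$ such that:
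  - **(a)** $x\perp_CC\cup D$ for every finite $C\supseteq B$;
  - **(b)** if $x'\equiv_Bx$ and $x'\perp_BD$, then $x'\equiv_Dx$.

If $B$ is a base and $B\subseteq B'\subseteq D$, then $B'$ is a base too. Condition (a) is inherited. For (b), let $x'\equiv_{B'}x$ and $x'\perp_{B'}D$. Since $x\perp_BB'$, invariance gives $x'\perp_BB'$. Then (I1) gives $x'\perp_BD$, and (b) for $B$ applies.

### B.1 From bases to automata

**Lemma 9.** *For any automaton, the words having a weak accepting run form a language in $\mathrm{NRA}^{\mathrm w}$.*

*Proof.* Keep in the state a flag for each register. After a step, a register is flagged if its atom equals the input or was held in a flagged register. Forbid steps after which an unflagged atom is no longer stored. Accept only if all nonempty registers are flagged. ∎

**Lemma 10.** *If $\mathbb A$ has an admissible independence relation, then $\mathrm{NRA}^{\mathrm w}=\mathrm{NRA}^{\mathrm g}$. If $\mathbb A$ is distal, then $\mathrm{NRA}^{\mathrm n}=\mathrm{NRA}^{\mathrm g}$.*

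*Proof.* Let $\mathcal A$ have $k$ registers, and take $m$ from (I3).

**Construction.** A configuration of the new automaton $\mathcal B$ is a triple $(q,B,p)$. Here $q$ is a state of $\mathcal A$, $B$ is a list of at most $2m+1$ atoms, and $p$ is an $\equiv_B$-class of valuations of $\mathcal A$. The list $B$ is stored in registers. The class $p$ is stored in the state, as the quantifier-free type of $(x,B)$ for $x\in p$.

Initially $q$ is initial, $B$ is empty, and $p$ contains only the nil valuation. A configuration is accepting if $q$ is. Writing $W=B\cup B'\cup\{a\}$, we allow the step $(q,B,p)\xrightarrow{\sigma,a}(q',B',p')$ when:

> $(\dagger)$ For every $y'\in p'$ with $y'\perp_{B'}W$, there is $y\in p$ with $y\perp_BW$ such that $(q,y)\xrightarrow{\sigma,a}(q',y')$ in $\mathcal A$.

For fixed source and target states, this condition on $(B,a,B')$ is automorphism-invariant. It is therefore a quantifier-free constraint.

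**Soundness.** Take an accepting run $(q_t,B_t,p_t)_{0\le t\le n}$ of $\mathcal B$. Let $D$ contain all input atoms and all sets $B_t$, and put $W_t=B_{t-1}\cup B_t\cup\{a_t\}$. Going backwards, we choose $y_t\in p_t$ with $y_t\perp_{B_t}D$. By (I2), a suitable $y_n$ exists.

Given $y_t$, (I1) yields $y_t\perp_{B_t}W_t$ and $y_t\perp_{W_t}D$. By $(\dagger)$, $y_t$ has a predecessor $y\in p_{t-1}$ with $y\perp_{B_{t-1}}W_t$. By (I2), there is $y_{t-1}\equiv_{W_ty_t}y$ with $y_{t-1}\perp_{W_t}D$. By invariance, $y_{t-1}$ lies in $p_{t-1}$, is a predecessor of $y_t$, and satisfies $y_{t-1}\perp_{B_{t-1}}W_t$. Now (I1) gives $y_{t-1}\perp_{B_{t-1}}D$.

The valuations $y_0,\dots,y_n$ form an accepting run of $\mathcal A$.

**Completeness.** Take an accepting run $(q_t,x_t)_{0\le t\le n}$ of $\mathcal A$. All bases chosen below have size at most $m$.

- *Right to left.* Let $F_n=\emptyset$. For $t=n-1,\dots,1$, let $F_t$ be a base of $x_t$ in $F_{t+1}\cup\{a_{t+1}\}$.
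- *Left to right.* Let $B_0=\emptyset$. For $t=1,\dots,n$, put $W_t=B_{t-1}\cup F_t\cup\{a_t\}$. Let $B_t$ be the union of $F_t\cup\{a_t\}$ and a base of $x_t$ in $W_t$.

Then $|B_t|\le2m+1$ and $W_t=B_{t-1}\cup B_t\cup\{a_t\}$, and $B_t$ is itself a base of $x_t$ in $W_t$. Let $p_t$ be the $\equiv_{B_t}$-class of $x_t$.

We check $(\dagger)$ at step $t$. Let $y'\in p_t$ with $y'\perp_{B_t}W_t$. By (b), $y'=g(x_t)$ for an automorphism $g$ fixing $W_t$. Then $y=g(x_{t-1})$ lies in $p_{t-1}$ and is a predecessor of $y'$. It remains to show that $x_{t-1}\perp_{B_{t-1}}W_t$. For $t=1$, the tuple $x_0$ is empty. For $t>1$, apply (a) to the base $F_{t-1}$ of $x_{t-1}$ in $F_t\cup\{a_t\}$, with $C=B_{t-1}$.

This run of $\mathcal B$ is weak. An atom that enters the registers at time $s$ equals $a_s$ or lies in $F_s$. In the second case, since $F_t\subseteq F_{t+1}\cup\{a_{t+1}\}$ and $F_n=\emptyset$, it belongs to $F_s,\dots,F_{u-1}$ and equals $a_u$ for some $u>s$. It is then stored throughout $[s,u]$.

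Thus $\mathcal B$ accepts only words accepted by $\mathcal A$, and has a weak accepting run on each of them. Lemma 9 gives the first claim.

**Distal atoms.** Here the relation that always holds is admissible. Independence is automatic, so the completeness argument works with every $F_t$ empty. Then $B_t\subseteq B_{t-1}\cup\{a_t\}$, and we may restrict $\mathcal B$ to such steps. The restricted automaton does not guess. ∎

### B.2 From rosy NIP atoms to bases

Let $\mathbb A$ be homogeneous, rosy and NIP. We use standard model theory [16], working in a monster model $\mathbb M$ with imaginaries. The closures $\mathrm{acl}$ and $\mathrm{dcl}$ include imaginaries, and elements of $\mathbb M$ itself are called *real*. The theory is $\omega$-categorical. Hence relations invariant over a finite set are definable, and types of real tuples over finite subsets of $\mathbb A$ are realised in $\mathbb A$.

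**Rank.** By [12], the thorn-rank $\mathrm{rk}(a/C)$ of each finite tuple is finite. We use the following properties [15, Section 2.4].

- The rank is $0$ exactly when $a\in\mathrm{acl}(C)$. It does not increase as $C$ grows, and it is attained over a finite subset of $C$.
- The rank is additive: $\mathrm{rk}(ab/C)=\mathrm{rk}(a/bC)+\mathrm{rk}(b/C)$.
- Write $a\perp_CD$ for $\mathrm{rk}(a/CD)=\mathrm{rk}(a/C)$. This relation is symmetric, and for any $a,C,D$ there is $a'\equiv_Ca$ with $a'\perp_CD$.

A *lift* of a finite set $E$ over $Z$ is a finite real set $B$ with $E\subseteq\mathrm{dcl}(B)$ and $B\perp_EZ$. Lifts exist by the last property. They satisfy $\mathrm{rk}(u/Bv)=\mathrm{rk}(u/Ev)$ for all $u,v$ from $\mathrm{acl}(EZ)$.

**Cited results.** We need three facts.

**Fact 11** (Coordinatization Theorem [12]). *If $B$ is finite and real, and $x$ is a real tuple outside $\mathrm{acl}(B)$, then some $e\in\mathrm{acl}(Bx)$ has $\mathrm{rk}(e/B)=1$.*

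This is the theorem of [12] applied after naming $B$, which preserves its hypotheses.

**Fact 12** ([12, Sections 2.3–2.4], building on [2, 5, 15]). *Let $E$ be finite and $\mathrm{rk}(e/E)=1$. After adding finitely many elements of $\mathrm{acl}(E)$ to $E$, and replacing $e$ by an element interalgebraic with it over $E$, the element $e$ lies in an $E$-definable set $X$ of rank one. This set is either a strongly minimal indiscernible set, or a minimal linear or circular order. Moreover:*

1. *If $a\perp_Eb$ and $e\in\mathrm{acl}(Eab)$, then $e\in\mathrm{acl}(Ea)\cup\mathrm{acl}(Eb)$.*
2. *Suppose that $X$ is an order, and let $I,J$ be sequences indexed by $\mathbb Q$. If $I+b+J$ is indiscernible over $E$ and $I+J$ is indiscernible over $Ee$, then $I+b+J$ is indiscernible over $Ee$.*

Item 1 is [12, Proposition 2.33], and item 2 combines [12, Lemma 2.37 and Fact 2.41]. The classification is stated there for primitive sets. To reduce to that case, name the class of $e$ under the finest $E$-definable equivalence relation with finitely many classes. Then factor out the coarsest definable equivalence relation with finite classes.

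**Fact 13** (The $(p,q)$-theorem [1, 10]). *For every $d$ there are $p$ and $N$ with the following property. If a finite family of sets has VC-dimension at most $d$, and any $p$ or fewer of its members have a common point, then some set of at most $N$ points meets all its members.*

**Dependence is witnessed by single atoms.** The next three lemmas give (I3)(a). Such statements are familiar in stable theories under the name of *perfect triviality* [7].

**Lemma 14.** *Let $E$ be finite, $\mathrm{rk}(e/E)=1$, and let $a,b$ be real tuples. If $e\in\mathrm{acl}(Eab)$, then $e\in\mathrm{acl}(Ea)\cup\mathrm{acl}(Eb)$.*

*Proof.* Take a counterexample with $\mathrm{rk}(a/E)$ minimal. Passing to a lift over $eab$, we may assume that $E$ is real. Since $e\notin\mathrm{acl}(Eb)$, we have $a\notin\mathrm{acl}(E)$. Fact 11 gives $f\in\mathrm{acl}(Ea)$ with $\mathrm{rk}(f/E)=1$.

If $e\notin\mathrm{acl}(Efb)$, then replacing $E$ by $Ef$ gives a counterexample of smaller rank. Otherwise $f\notin\mathrm{acl}(Eb)$, so $f\perp_Eb$. Fact 12(1) then puts $e$ in $\mathrm{acl}(Ef)\cup\mathrm{acl}(Eb)$, a contradiction. ∎

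**Lemma 15.** *Fact 11 also holds over finite sets $E$ of imaginaries.*

*Proof.* Let $x\notin\mathrm{acl}(E)$ be real, and let $B$ be a lift of $E$ over $x$. Choose $e\in\mathrm{acl}(Bx)$ with $\mathrm{rk}(e/B)=1$. Let $\alpha\in\mathrm{dcl}(Be)$ be the canonical parameter of the definable set
$$S=\{y\in\mathbb M:e\in\mathrm{acl}(By)\}.$$
We show that $\alpha\in\mathrm{acl}(Ex)$ and $\mathrm{rk}(\alpha/E)=1$.

Take more than $\mathrm{rk}(x/E)$ copies $(B_i,e_i)$ of $(B,e)$ over $Ex$, independent over $Ex$. Define $S_i$ and $\alpha_i$ accordingly, and put $B^*=\bigcup_iB_i$. Additivity gives $x\perp_EB^*$. Hence each $e_i$ has rank one over $B^*$ and lies in $\mathrm{acl}(B^*x)$.

There are too many $e_i$ for them to be independent over $B^*$. Take the least $j$ with $e_j\in\mathrm{acl}(B^*e_{<j})$. Repeated use of Fact 12(1) gives $i<j$ such that $e_i$ and $e_j$ are interalgebraic over $B^*$.

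By Lemma 14, $S_i=\{y:e_i\in\mathrm{acl}(B^*y)\}$, and likewise for $j$. So $S_i=S_j$ and $\alpha_i=\alpha_j$. These two elements are independent over $Ex$, so they are algebraic over $Ex$. Therefore $\alpha\in\mathrm{acl}(Ex)$.

By Lemma 14, $S$ contains an entry $y$ of $x$. Choose $y'\equiv_{B\alpha}y$ with $y'\perp_{B\alpha}e$. Then $y'\in S$, so $e\in\mathrm{acl}(By')$, and independence gives $e\in\mathrm{acl}(B\alpha)$. Thus $\alpha$ and $e$ are interalgebraic over $B$, and $\mathrm{rk}(\alpha/B)=1$. Since $B$ is a lift over $x$, also $\mathrm{rk}(\alpha/E)=1$. ∎

By iterating Lemma 15, every real tuple $x$ has *coordinates* over any finite $E$. These are elements $e_1,\dots,e_s$, jointly interalgebraic with $x$ over $E$, with $\mathrm{rk}(e_j/Ee_{<j})=1$ and $s=\mathrm{rk}(x/E)$.

**Lemma 16.** *For every real tuple $x$ of rank $s$, there are sets $S_1,\dots,S_s\subseteq\mathbb M$ such that every real set $Y$ satisfies*
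$$\mathrm{rk}(x/Y)=|\{j:Y\cap S_j=\emptyset\}|.$$

*Proof.* Take coordinates over $\emptyset$, and put $S_j=\{y:e_j\in\mathrm{acl}(ye_{<j})\}$. By additivity, $\mathrm{rk}(x/Y)=\sum_j\mathrm{rk}(e_j/Ye_{<j})$. Each summand is $0$ or $1$. By Lemma 14, it is $0$ exactly when $Y$ meets $S_j$. ∎

**Compressing types.** We now turn to (I3)(b).

**Lemma 17.** *Let $x$ be real, $B$ finite, and $I,J$ indexed by $\mathbb Q$. Suppose that $I+b+J$ is indiscernible over $B$, that $I+J$ is indiscernible over $Bx$, and that $x\perp_BIbJ$. Then $I+b+J$ is indiscernible over $Bx$.*

*Proof.* An infinite sequence indiscernible over a set is indiscernible over its algebraic closure. Take coordinates $e_1,\dots,e_s$ of $x$ over $B$. We show by induction on $j$ that $I+b+J$ is indiscernible over $\mathrm{acl}(Be_{\le j})$.

Apply Fact 12 to $E=Be_{<j}$ and $e=e_j$. If $X$ is an order, item 2 gives the inductive step. Otherwise $X$ is strongly minimal. Independence gives $e\notin\mathrm{acl}(EIbJ)$, so $e$ realises the generic type of $X$ over $EIbJ$. This type is $E$-invariant, so $I+b+J$ is indiscernible over $Ee$. ∎

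The next proof follows the construction of strong honest definitions by Chernikov and Simon [6, Proposition 19 and Theorem 21], with Lemma 17 in place of distality.

**Lemma 18.** *The relation $\perp$ given by the rank is admissible on $\mathbb A$.*

*Proof.* Property (I1) follows from monotonicity of the rank. For (I2), choose $x'\equiv_{By}x$ with $x'\perp_{By}D$. Additivity gives $x'y\perp_BD$, and so $x'\perp_BD$.

For (I3), fix the length $k$ of $x$, and let $s\ge1$ bound the ranks of real $k$-tuples. The case $D=\emptyset$ is trivial. For $\rho\le s$, a real tuple $c$ and a real $r$-tuple $y$, let $\chi_\rho(x;c;y)$ say:

> Every $x'\equiv_cx$ with $\mathrm{rk}(x'/cy)\ge\rho$ satisfies $x'\equiv_yx$.

For each length of $c$, this is a first-order formula. It remains true when $c$ is enlarged.

**Step 1: one set at a time.** Let $D$ be any nonempty subset of a model $M\ni x$, and let $\rho=\mathrm{rk}(x/D)$. We claim that there is $\ell$ such that, for any finitely many $b\in D^r$, a single $c\in D^\ell$ satisfies $\chi_\rho(x;c;b)$ for all of them.

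Let $(M',D')$ be an $|M|^+$-saturated elementary extension of the pair $(M,D)$. Let $q(y)$ be a global type finitely satisfiable in $D$, and hence $D$-invariant. The type over $Dx$ of a $\mathbb Q$-indexed Morley sequence of $q$ is finitely satisfiable in $D$. By saturation, $D'$ contains such a sequence $I$. Let $b$ realise $q|M'$.

Suppose that $\chi_\rho(x;c;b)$ fails for every finite $c\subseteq DI$. By compactness, there is $x'$ with
$$x'\equiv_{DI}x,\qquad\mathrm{rk}(x'/DIb)=\rho,\qquad x'\not\equiv_bx.$$
Let $J$ be a $\mathbb Q$-indexed Morley sequence of $q$ over $M'bx'$. We check the hypotheses of Lemma 17.

- The sequence $I+b+J$ is a Morley sequence of $q$ over $D$, so it is indiscernible over $D$.
- Since $x'\equiv_{DI}x$ and $q$ is $D$-invariant, $I+J$ is a Morley sequence of $q$ over $Dx'$. So it is indiscernible over $Dx'$.
- We have $\mathrm{rk}(x'/DIbJ)=\rho$. Otherwise, by finite satisfiability, a tuple from $D$ would lower the rank of $x'$ over $DIb$.

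Choose a finite $B\subseteq D$ with $\mathrm{rk}(x/B)=\rho$. By Lemma 17, $I+b+J$ is indiscernible over $Bx'$. For any $b_0\in I$, we obtain $x'b\equiv x'b_0\equiv xb_0\equiv xb$. This contradicts $x'\not\equiv_bx$.

Thus $q$ contains $\chi_\rho(x;c_q;y)$ for some tuple $c_q$ from $D'$. The global types finitely satisfiable in $D$ form a compact space, so finitely many tuples $c_q$ serve all of them. Their concatenation $c$ satisfies $\chi_\rho(x;c;b)$ for every $b\in D^r$. The claim follows by elementarity, with $\ell=|c|$.

**Step 2: a uniform bound.** For each $\ell$, NIP bounds the VC-dimension of the family of sets
$$\{c\in D^\ell:\chi_\rho(x;c;b)\},\qquad b\in D^r,$$
uniformly in $x$, $D$ and $\rho$. Let $p_\ell$ and $N_\ell$ be the numbers given by Fact 13. Let $\theta_\ell$ say that any $p_\ell$ of these sets have a common point. This is a first-order sentence about $(M,D,x)$.

By Lemma 16, $\mathrm{rk}(x/D)$ is the minimum of $\mathrm{rk}(x/c)$ over $c\in D^s$. So the condition $\mathrm{rk}(x/D)=\rho$ is first-order too. By Step 1, each $(M,D,x)$ with $D\ne\emptyset$ and this rank satisfies some $\theta_\ell$. By compactness, $\ell$ can be bounded in terms of $k$ alone.

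Now let $D\subseteq\mathbb A$ be finite and nonempty, and let $\rho=\mathrm{rk}(x/D)$. Fact 13 gives a set $B_1\subseteq D$, of size bounded in terms of $k$, such that each $b\in D^r$ satisfies $\chi_\rho(x;c;b)$ for some tuple $c$ from $B_1$.

**Step 3: the base.** Let $B$ consist of $B_1$ and one element of each nonempty set $D\cap S_j$, with $S_j$ as in Lemma 16. Any $C\supseteq B$ meets the same sets $S_j$ as $C\cup D$. This proves (a).

For (b), suppose that $x'\equiv_Bx$ and $x'\perp_BD$. Then $\mathrm{rk}(x'/D)=\mathrm{rk}(x/B)=\rho$. By the choice of $B_1$, we get $x'\equiv_bx$ for every $b\in D^r$. By (1), $x'\equiv_Dx$. ∎

## C Other proofs

The lower bound is a standard fooling-set argument.

**Lemma 19.** *Suppose that, for every $N$, there are data words $u_S,v_S$ for $S\subseteq[N]$, using $O(N)$ distinct atoms altogether, such that $u_Sv_T\in L$ exactly when $S=T$. Then $L\notin\mathrm{NRA}^{\mathrm w}$.*

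*Proof.* Suppose that a weakly guessing automaton with $k$ registers recognises $L$. An accepting run on $u_Sv_S$ stores only atoms of that word. So there are $O(N^k)$ possible configurations after $u_S$. For large $N$, the runs for two sets $S\ne T$ share this configuration. Joining them gives an accepting run on $u_Sv_T$, a contradiction. ∎

*Proof of Theorem 2.* Let $\varphi(x;y)$ be quantifier-free with the independence property. Consider words made of groups of $|y|$ letters, each group labelled $+$ or $-$. Let $L$ consist of those words for which some $x$ satisfies $\varphi(x;b)$ for all positive groups $b$, and $\neg\varphi(x;b)$ for all negative groups $b$. An automaton recognises $L$ by guessing $x$ in its first step.

Take $b_1,\dots,b_N$ witnessing the independence property. Let $u_S=v_S$ list these tuples, labelling $b_i$ positively exactly when $i\in S$. Then $u_Sv_T\in L$ if and only if $S=T$. Lemma 19 and Theorem 1 complete the proof. ∎

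*Proof of Theorem 3.* If $\mathbb A$ is NIP, Lemmas 18 and 10 give $\mathrm{NRA}^{\mathrm w}=\mathrm{NRA}^{\mathrm g}$, and Theorem 1 applies. Otherwise some formula has the independence property. By homogeneity it is equivalent to a quantifier-free formula, and Theorem 2 applies. ∎

*Proof of Theorem 4.* Lemma 10 gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate.

Assume (3) and fix $k$. Consider words consisting of groups of $r$ atoms, each labelled by a quantifier-free type of $(k+r)$-tuples, followed by $k$ specially labelled atoms $x$. Let $L_k$ consist of those words in which $(x,b)$ has the indicated type for every group $b$. An automaton recognises $L_k$ by guessing $x$ at the start and keeping it to the end. This guess is weak, so $L_k$ is also recognised by an automaton without guessing, say with $m$ registers.

Given $x$ and a finite nonempty set $D$, let $u$ list all $b\in D^r$, each labelled by the type of $(x,b)$. Fix an accepting run on $ux$. After $u$, its registers hold a set $B\subseteq D$ with $|B|\le m$.

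Suppose that $x'=g(x)$ for an automorphism $g$ fixing $B$. Applying $g$ to the rest of the run gives an accepting run on $ux'$. Hence $x'\equiv_bx$ for all $b\in D^r$, and $x'\equiv_Dx$ by (1). So $\mathbb A$ is distal. The last sentence of the theorem follows from Theorem 1. ∎
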